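\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sh}{\mathsf{h}}

\title{Crystal edge modes and unitary entanglement\\ in topological string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Is the gravitational entropy of a closed string background the entanglement entropy of an ordinary quantum system? For the A model on a bundle over a Riemann surface, Wong recently matched the replica entropy with an anyonic entropy, defined by a non-positive large $N$ quantum trace. We show that at real string coupling, and with a half-integral $B$ field fixed by the geometry, the replica entropy is a vacuum-subtracted von Neumann entropy on a tensor product of Hilbert spaces. The edge modes are melting crystals. The construction covers toric Calabi--Yau threefolds as well as local curves, and reproduces all multipartite replica amplitudes degree by degree. It also gives a statistical interpretation of the entropy of bubbling geometries, which had been left open. Finally, we prove that the mutual information on the resolved conifold is of order $1/g_s$, and we determine its coefficient.
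\end{abstract}

\section{Introduction}

The Euclidean gravitational path integral assigns an entropy to a spacetime without saying which states are being counted \cite{GH,LM}. Susskind and Uglum proposed that in string theory these states are open strings ending on the entangling surface \cite{SU}. In the topological A model, such a proposal can be tested to all orders in the coupling. This has been done through the dual Chern--Simons theory \cite{HPR,JKW}, and directly in the target space \cite{DJKW} using the entanglement branes of \cite{DW}.

The most general result we know of is due to Wong \cite{Wong}. For Calabi--Yau manifolds that are rank two bundles over a Riemann surface, he defined replica geometries that remain Calabi--Yau. He then matched their entropy with $-\widetilde{\tr}\,\rho\log\rho$, where $\widetilde{\tr}$ is a double scaled limit of the $U(N)_q$ quantum trace \cite{Wong25}. This limiting trace is not positive, the closed string states carry only a bilinear pairing, and the entropies are complex in general. The match is therefore not yet a count of states. A statistical account of bubbling geometries and a formulation in terms of Calabi--Yau crystals were left for future work.

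In this work we construct a factorization of the closed string Hilbert space for which
\begin{align}\label{main}
S_{\rm replica}=\lim_{K\to\infty}\Big[-\tr\rho_A\log\rho_A-|\partial A|\log N_0\Big].
\end{align}
Here $\rho_A$ is a positive density matrix, $\tr$ is the ordinary trace, and $|\partial A|$ is the number of entangling points. The integer $K$ is a regulator, and $N_0$ is the number of edge states in the vacuum, which depends only on $K$ and $g_s$.

\paragraph{Summary and outline}
We place at each entangling point the crystal of Okounkov, Reshetikhin and Vafa \cite{ORV}, and let it exchange boxes with a reservoir of $K$ oscillators. Worldsheets passing through the point fix the asymptotic shape of the crystal, and so change the number of its states. This change is exactly the amplitude for closing a hole around the point.

The form of our factorization map is familiar from gauge theory \cite{Donnelly} and quantum error correction \cite{Harlow}, and the reservoir is the textbook device for turning Boltzmann weights into degeneracies. What must be shown is that one positive, local count of edge states reproduces the closed string amplitudes of all the backreacted replicas. The closest earlier statement is in \cite{JKW}, where the entropy of one interval on the conifold was obtained as a large $N$ limit of a subtracted entropy in Chern--Simons theory. Our results are the following.

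\begin{enumerate}
\item \textbf{Unitarity.} Equation \eqref{main} holds with a Hermitian inner product. The complex replica amplitudes of \cite{Wong} are recovered as charged moments of $\rho_A$.
\item \textbf{General backgrounds and subregions.} We allow arbitrary webs of curves, any number of parties and any replica permutations. In particular, the Gibbons--Hawking entropy of a toric Calabi--Yau is the entanglement entropy of crystals at the vertices of its toric diagram.
\item \textbf{Bubbling Calabi--Yau's.} The entropy assigned in \cite{Wong} to the conifold with branes on its compact edge is an entanglement entropy. The Young diagram describing the branes becomes a frozen leg of one crystal.
\item \textbf{An odd power of the coupling.} The entropy of two or more intervals on the conifold contains a nonzero term of order $1/g_s$. It therefore has no closed string genus expansion.
\end{enumerate}

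Equation \eqref{main} holds as an equality of numbers whenever the worldsheet degree has a finite third moment, which includes the conifold and the bubbling geometries. When the instanton sum diverges, it holds at every cutoff on the degree.

Section \ref{sec:closed} describes the backgrounds and their replicas. Section \ref{sec:edge} constructs the edge modes, and section \ref{sec:proof} proves \eqref{main}. Toric and bubbling geometries are treated in section \ref{sec:toric}, and the weak coupling limit in section \ref{sec:weak}. The appendices contain the analytic estimates.

\section{Webs of curves and their gravitational entropy}\label{sec:closed}

We take $q=e^{g_s}$ with $g_s>0$. A box in row $i$ and column $j$ of a Young diagram $R$ has content $c=j-i$ and hook length $h$. Let $l(R)$ be the number of boxes, and set
\begin{align}
\kappa_R=2\sum_{\Box\in R}c,\qquad \sh_R=\sum_{\Box\in R}h,\qquad d_q(R)=\prod_{\Box\in R}\frac1{q^{h/2}-q^{-h/2}}>0 .
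\end{align}
At $U_0=(q^{-1/2},q^{-3/2},\dots)$ the Schur functions take the values \cite{Mac}
\begin{align}\label{principal}
s_R(U_0)=q^{\kappa_R/4}d_q(R),\qquad s_{R^t}(U_0)=q^{-\kappa_R/4}d_q(R).
\end{align}

\subsection{Crystals and partition functions}

A \emph{crystal} is a subset $\pi\subset\mathbb Z_{\ge0}^3$ that is closed under lowering a coordinate. We require it to differ by finitely many boxes from a union of three cylinders along the axes, called its legs, whose cross sections are Young diagrams. Its volume $|\pi|$ is the sum over its boxes of one minus the number of legs containing the box. With no legs, $\sum_\pi q^{-|\pi|}=M\equiv\prod_{k\geq1}(1-q^{-k})^{-k}$. With two legs $R$ and $Q$, the formula of \cite{ORV} (see also section 3 of \cite{BKY}) reads
\begin{align}\label{twoleg}
\frac1M\sum_\pi q^{-|\pi|-\sh_R/2}=\frac{q^{-\kappa_R/4}\,s_R\big(q^{Q_1-1/2},q^{Q_2-3/2},\dots\big)}{\prod_{\Box\in Q}(1-q^{-h})},
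\end{align}
where the rows of both diagrams lie in the planes orthogonal to the empty axis.

Our backgrounds are neighborhoods of a \emph{web}, by which we mean a finite union of compact curves $\Sigma_e$. Each curve has area $t_e$ and normal bundle $\mathcal O(k_1)\oplus\mathcal O(k_2)$, with
\begin{align}
k_1+k_2=-\chi(\Sigma_e),\qquad \delta_e\equiv k_1-k_2 .
\end{align}
The curves meet at junctions, where at most three branches come together like the axes of $\mathbb C^3$. We label each curve by a diagram $R_e$ drawn in its normal plane, with rows along $\mathcal O(k_1)$. To a point $x$ of the web we attach the weight
\begin{align}\label{Dx}
D_x=\frac1M\sum_\pi q^{-|\pi|-\frac12\sum_i\sh_{R_i}}>0 .
\end{align}
Here $i$ runs over the branches through $x$, and $\pi$ has leg $R_i$ along branch $i$. Any remaining axis carries a fixed leg, which is empty except in section \ref{sec:bubbling}. At an ordinary point of $\Sigma_e$, equations \eqref{principal} and \eqref{twoleg} give $D_x=d_q(R_e)$.

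Omitting constant maps, the closed string amplitude is
\begin{align}\label{Z}
Z(X)=\sum_{\{R_e\}}\ \prod_e d_q(R_e)^{\chi(\Sigma_e^\circ)}\,q^{\delta_e\kappa_{R_e}/4}\,e^{-t_el(R_e)}\prod_{\text{junctions }v}D_v ,
\end{align}
where $\Sigma_e^\circ$ is the curve with its junctions removed.

For one curve without junctions, \eqref{Z} is the local curve amplitude \cite{BP,AOSV} used in \cite{Wong}. For a toric threefold it is the crystal formula of \cite{ORV,MNOP}, with the edge factor $q^{-\sh_R}$ shared between the two ends of each edge. It then equals the topological vertex amplitude \cite{AKMV} and the Gromov--Witten partition function \cite{MOOP}. For other webs it results from gluing the cobordisms of the A model TQFT onto the legs of vertices, as in \cite{AOSV,DFS}, and we take this rule as the definition of the amplitude.

\paragraph{The $B$ field}
The gluing rules also contain a sign $(-1)^{k_1l(R_e)}$ for each curve. We have absorbed it by taking the complexified K\"ahler parameter to be $t_e+i\pi k_1$, with $t_e$ real.\footnote{On a toric threefold this respects the homology relations between the curves. A compact curve corresponds to a relation $v_1+v_2+k_1v_3+k_2v_4=0$ between the vertices of two adjacent unimodular triangles, and the coefficients are its intersection numbers with the toric divisors. If $k_1$ is even then $v_1\equiv v_2$ mod 2. If $k_1$ is odd the four points lie in four different classes mod 2. So $k_1$ mod 2 is the intersection number with the sum of the divisors labelled by even lattice points.} We make this choice on every background, including the replicas. Every term of \eqref{Z} is then positive.

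At real $g_s$ the sum can diverge, for example on a curve of genus two. We therefore impose a cutoff $l(R_e)\le\Lambda$ on all curves, and remove it at the end when possible.

\subsection{Closed string states}

A \emph{slice} is a set of $r$ circles, disjoint on each curve, that separates the web into a past and a future. It may pass through a junction, provided it does so along every branch. Its Hilbert space $\cH_{\rm closed}$ has the orthonormal basis $\ket{\bR}=\ket{R_1,\dots,R_r}$, with a Hermitian inner product. We write $\ell=\sum_j l(R_j)$ for the total degree.

To define states, choose a cell decomposition of the web in which the slice is a subcomplex and the junctions are vertices. The weight $D_x$ is constant on each open cell $\gamma$, and
\begin{align}\label{cells}
\prod_e d_q(R_e)^{\chi(\Sigma_e^\circ)}\prod_vD_v=\prod_{\gamma}D_\gamma^{(-1)^{\dim\gamma}} .
\end{align}
We also distribute $\delta_e$ and $t_e$ over the 2-cells of $\Sigma_e$, in arbitrary real shares. Each term of \eqref{Z} is then a product of cell weights.

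The wavefunction $\psi(\bR)$ is the product of the weights of the cells in the past, summed over labellings of the past with boundary value $\bR$. Cells in the slice enter with the square root of their weight. The future defines $\phi(\bR)$ in the same way, so that $Z=\braket{\phi|\psi}$. If the web is symmetric under reflection in the slice, we choose symmetric shares and obtain $\phi=\psi$. For example, the equator of the resolved conifold carries the state
\begin{align}\label{HH}
\psi(R)=d_q(R)\,e^{-tl(R)/2}.
\end{align}

\subsection{The gravitational replica trick}

Mark finitely many entangling points $p$ on the slice, and take them to be vertices of the cell decomposition. Distribute the connected pieces that remain among parties $A_1,\dots,A_k$. We require that each $p$ separates two different parties, and the same two on all of its branches.

Choose a permutation $\sigma_\alpha\in S_n$ for each party. Take $n$ copies of the past and of the future, and glue past copy $i$ to future copy $\sigma_\alpha(i)$ along $A_\alpha$. If $p$ separates $A_\alpha$ from $A_\beta$, there is one point $\tilde p$ above $p$ for each cycle of $\sigma_\alpha^{-1}\sigma_\beta$. It has the same branches as $p$, and each is ramified with index equal to the cycle length $w$. The result is again a web, which we call $X_\sigma$.

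It remains to specify its bundles and areas. To each branch at an entangling point we attach two integers $(f,u)$, where all the $f$ on a given curve have the same parity. For a curve of $X_\sigma$ that covers $\Sigma_e$ with degree $\tilde n$, we have or set
\begin{align}\label{rule}
\tilde\chi=\tilde n\chi(\Sigma_e)-\sum(w-1),\quad
\tilde\delta=\tilde n\delta_e-\sum f\,(w-1),\quad
\tilde t=\tilde nt_e+g_s\sum u\,(w-1).
\end{align}
The sums run over its ramification points, and the first equation is the Hurwitz formula. The degrees $\tilde k_{1,2}=(-\tilde\chi\pm\tilde\delta)/2$ are integers and obey the Calabi--Yau condition. For $f=u=0$ and the cyclic replica of $m$ intervals, they are $nk_{1,2}+m(n-1)$, which is the prescription of \cite{Wong}. Nonzero $(f,u)$ describe framing and area that belong to the entangling point and are not replicated.

For a reflection symmetric web with two parties $A$ and $\bar A$, let $Z(n)$ be the amplitude with $\sigma_A$ cyclic and $\sigma_{\bar A}$ trivial. We define
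\begin{align}\label{Srep}
S_{\rm replica}=\lim_{\Lambda\to\infty}\,(1-n\partial_n)\log Z(n)\big|_{n=1}.
\end{align}
We will find that at fixed $\Lambda$, $Z(n)$ is a finite sum $\sum_jc_jx_j^n$ with $x_j>0$. Such a sum is determined by its values at positive integers, and this fixes the continuation in $n$.

\section{Entanglement branes as crystals}\label{sec:edge}

\subsection{The edge mode Hilbert space}

Fix the labels $R_i$ of the branches through an entangling point $p$. A crystal with these legs is assigned the energy
\begin{align}
L_p(\pi)=|\pi|+\sum_i\Big(\tfrac12\sh_{R_i}-\tfrac14f_i\kappa_{R_i}-u_i\,l(R_i)\Big)\in\tfrac12\mathbb Z ,
\end{align}
so that
\begin{align}\label{calD}
\cD_p\equiv\frac1M\sum_\pi q^{-L_p(\pi)}=D_p\prod_iq^{f_i\kappa_{R_i}/4+u_il(R_i)} .
\end{align}
At an ordinary point with $(f,u)=(1,0)$ this is $s_R(U_0)$, the Chan--Paton trace of the entanglement brane of \cite{DJKW,Wong}. For $(-1,0)$ it is the trace for the negative brane, up to its sign. Thus \eqref{calD} extends these branes to points where several curves meet.

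We now couple the crystal to $K$ oscillators with occupation numbers $b_j\ge0$, and fix the total energy. The edge mode Hilbert space $\mathcal E_p(\bR)$ has the orthonormal basis
\begin{align}
\ket{\pi;b_1,\dots,b_K},\qquad 2L_p(\pi)+\sum_jb_j=E_K\equiv\Big\lfloor\frac{K-1}{q^{1/2}-1}\Big\rfloor .
\end{align}
The string coupling enters only through the energy per oscillator. Let $N_p(\bR)$ be the dimension of this space, which is finite, and let $N_0$ be the same count with three empty legs. In appendix \ref{app:count} we prove that
\begin{align}
\lim_{K\to\infty}N_p(\bR)/N_0&=\cD_p(\bR),\label{ratio}\\
\big|\log\big(N_p(\bR)/N_0\big)\big|&\le C(1+\ell)^3\quad\text{whenever }N_p(\bR)\neq0 .\label{bound}
\end{align}
The constant $C$ is independent of $\bR$ and of $K$, for $K$ large.

\subsection{The factorization map}

A party consists of arcs between entangling points and of uncut circles. Let $\bR_\alpha$ assign a diagram to each of these, and define
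\begin{align}
\cH_\alpha=\bigoplus_{\bR_\alpha}\ \bigotimes_{p\in\partial A_\alpha}\mathcal E_p(\bR_\alpha).
\end{align}
The map $J:\cH_{\rm closed}\to\cH_1\otimes\dots\otimes\cH_k$ copies the label of each circle onto its arcs, and maximally entangles the two edge systems facing each other at each $p$:
\begin{align}\label{J}
J\ket{\bR}=\bigotimes_\alpha\ket{\bR_\alpha}\otimes\bigotimes_p\frac1{\sqrt{N_p(\bR)}}\sum_{a=1}^{N_p(\bR)}\ket a\ket a .
\end{align}
If some $N_p(\bR)$ vanishes we set $J\ket{\bR}=0$. By \eqref{ratio}, this does not happen below a given cutoff once $K$ is large, and $J$ is then an isometry. The map depends only on the slice and its entangling points, and not on the geometry that prepares the state.

\section{Replica amplitudes and von Neumann entropy}\label{sec:proof}

\subsection{Replica amplitudes as ordinary traces}

Fix $\Lambda$, and let $\sigma_\alpha$ act by permuting the factors of $\cH_\alpha^{\otimes n}$. We claim that for every web, slice, set of parties and set of permutations,
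\begin{align}\label{allreplicas}
\boxed{\ Z(X_\sigma)=\lim_{K\to\infty}N_0^{\sum_{\tilde p}(w-1)}\ \bra{J\phi}^{\otimes n}\sigma_1\otimes\dots\otimes\sigma_k\ket{J\psi}^{\otimes n}.\ }
\end{align}

To prove this, write each ket and each bra as a sum over labellings of its half of the web. Different labels are orthogonal in $\cH_\alpha$. A term therefore survives only if ket $i$ and bra $\sigma_\alpha(i)$ have the same labels on $A_\alpha$, for all $i$ and $\alpha$. This says precisely that the $2n$ labellings join into a labelling of $X_\sigma$. Both sides of \eqref{allreplicas} are thus finite sums over the same set, and we can compare them term by term.

At a point $\tilde p$, there meet $w$ kets and $w$ bras. Their normalizations in \eqref{J} give $N_p^{-w}$. Their edge indices are contracted in a single loop, which gives $N_p$. Including the prefactor and using \eqref{ratio}, the edge modes at $\tilde p$ contribute
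\begin{align}\label{edgefactor}
\Big(\frac{N_p}{N_0}\Big)^{1-w}\longrightarrow\ D_p^{1-w}\prod_iq^{-(w-1)\left(f_i\kappa_{R_i}/4+u_il(R_i)\right)} .
\end{align}

The remaining factor is the product of the cell weights in the $2n$ wavefunctions. Lift the cell decomposition to $X_\sigma$. A lifted cell away from the slice belongs to one wavefunction and receives its full weight. A lifted cell in the slice, other than a point $\tilde p$, belongs to one ket and one bra, and its two square roots combine into the full weight. A point $\tilde p$ receives $2w$ square roots, that is $D_p^{w}$. The first factor in \eqref{edgefactor} reduces this to $D_p$, so we obtain the product \eqref{cells} for $X_\sigma$.

Finally, the 2-cells of a covering curve carry a total framing $\tilde n\delta_e$ and area $\tilde nt_e$. The second factor in \eqref{edgefactor} shifts these to $\tilde\delta$ and $\tilde t$ of \eqref{rule}. This proves \eqref{allreplicas}.

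The argument used only the locality of the weights. It is unchanged if D branes are inserted away from the slice and replicated with the rest of the geometry.

\subsection{The entropy}

Now take two parties and $\phi=\psi$, and normalize $\psi$. Let $\br$ denote the labels of the circles that contain entangling points, and write $\psi=\sum_\br\ket\br\otimes\psi_\br$. The vector $\psi_\br$ lives on the uncut circles. Let $\rho_\br$ be its reduction to the uncut circles in $A$, and set $P(\br)=\tr\rho_\br$.

Each cut circle has arcs in both parties, so tracing out $\bar A$ removes all terms off-diagonal in $\br$. The reduced density matrix of the normalized vector $J\psi$ is therefore
\begin{align}\label{rhoA}
\rho_A=\frac1{P_K}\bigoplus_{\br}{}'\ \rho_\br\otimes\bigotimes_p\frac{\mathbf 1}{N_p(\br)},\qquad P_K={\sum_\br}'P(\br),
\end{align}
where the prime omits the sectors in which some $N_p$ vanishes. Its entropy obeys
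\begin{align}\label{SK}
S(\rho_A)-|\partial A|\log N_0=\log P_K+\frac1{P_K}{\sum_\br}'\Big[-\tr\rho_\br\log\rho_\br+P(\br)\sum_p\log\frac{N_p(\br)}{N_0}\Big].
\end{align}
On the closed string side, \eqref{allreplicas} and \eqref{rhoA} give, at fixed cutoff,
\begin{align}
\frac{Z(n)}{Z(1)^n}=\sum_\br\tr\rho_\br^{\,n}\ \prod_p\cD_p(\br)^{1-n}.
\end{align}
This is a finite sum of exponentials, as promised. Differentiating it, we find
\begin{align}\label{Sformula}
S_{\rm replica}=S_{\rm bulk}+\sum_p\braket{\log\cD_p},\qquad S_{\rm bulk}=-\sum_\br\tr\rho_\br\log\rho_\br .
\end{align}
By \eqref{ratio} this is the limit of \eqref{SK}. This proves \eqref{main} at any fixed $\Lambda$.

\paragraph{Removing the cutoff}
Suppose that the state without a cutoff is normalizable and has $\braket{\ell^3}<\infty$. The quantity $S_{\rm bulk}$ is the entropy of a density matrix on at most $r$ circles. For one circle, $\log\sum_Re^{-\beta l(R)}\le\pi^2/6\beta$. The Gibbs inequality then gives $S_{\rm bulk}\le\beta\braket\ell+r\pi^2/6\beta$ for all $\beta>0$, and hence
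\begin{align}\label{cardy}
0\le S_{\rm bulk}\le\pi\sqrt{2r\braket\ell/3}.
\end{align}
Together with \eqref{bound}, this allows us to apply dominated convergence to \eqref{SK}. Its limit is the right side of \eqref{Sformula}, evaluated in the full state.

The same expression is the limit in \eqref{Srep}. Indeed, the unnormalized cutoff wavefunctions increase pointwise to the full one. The edge term then converges by dominated convergence. The bulk term converges because entropy is continuous in trace norm on states of bounded mean energy, whenever the partition function is finite at all temperatures \cite{Wehrl}. Here the energy is $\ell$. This completes the proof of \eqref{main}.

The subtraction in \eqref{main} has to diverge in any such construction. For the state $\ket R$ on a circle cut in two, with $f=u=0$, \eqref{Sformula} equals $2\log d_q(R)$. This is unbounded below, whereas a von Neumann entropy is non-negative.

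\subsection{Charged moments and entropy inequalities}

\paragraph{The phases in the quantum trace}
In \cite{Wong}, the complexified K\"ahler parameter $t_{\mathbb C}$ of a local curve is replicated to $nt_{\mathbb C}$. The terms of the resulting amplitude differ from ours by $e^{i\theta_nl(R)}$, where $\theta_n=\pi\tilde k_1-n\,{\rm Im}\,t_{\mathbb C}$. The degree $l$ can be measured within $A$, and it commutes with $\rho_A$. At fixed cutoff, that amplitude is therefore
\begin{align}
Z(1)^n\lim_{K\to\infty}N_0^{2m(n-1)}\tr\big(e^{i\theta_nl}\rho_A^n\big).
\end{align}
This is a charged moment, in the sense of \cite{Belin}, of our positive density matrix. So the phases do not require a non-unitary subsystem. When ${\rm Im}\,t_{\mathbb C}=\pi k_1$ we have $\theta_n=\pi m(n-1)$, and the entropy of \cite{Wong} differs from \eqref{main} only by the imaginary term $\pm i\pi m\braket l$.

\paragraph{Strong subadditivity}
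Let $A,B,C$ be parties such that $A$ and $C$ share no entangling point. Entangling points in the interior of a union of parties act on that union by an isometry, and do not affect its entropy. Strong subadditivity therefore holds at fixed $\Lambda$ and large $K$. The subtractions cancel, because $|\partial(AB)|+|\partial(BC)|=|\partial B|+|\partial(ABC)|$. Taking limits,
\begin{align}
S_{\rm replica}(AB)+S_{\rm replica}(BC)\ge S_{\rm replica}(B)+S_{\rm replica}(ABC).
\end{align}
In particular, the gravitational mutual information is non-negative and needs no subtraction.

\section{Toric and bubbling Calabi--Yau's}\label{sec:toric}

\subsection{Gibbons--Hawking entropy of a toric threefold}

Let $X$ be a smooth toric Calabi--Yau threefold. Its web consists of the compact invariant spheres, each of which has a junction at both poles. On every sphere, take the slice to be a great circle through the poles, and give one half of it to $A$ and the other to $\bar A$. The entangling points are then the vertices of the toric diagram. Set $u=0$, and choose the values of $f$ at the two ends of each edge to add up to $\delta_e$.

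In the cyclic replica each sphere is covered by a sphere, and there is one junction above each junction. By \eqref{rule}, $\tilde\delta=\delta_e$ and $\tilde t=nt_e$. The replica is thus $X$ itself with its K\"ahler class multiplied by $n$, so only toric amplitudes are involved. The state is
\begin{align}
\psi(\bR)=\prod_ee^{-t_el(R_e)/2}\prod_v\cD_v^{1/2},
\end{align}
and \eqref{main} becomes
\begin{align}\label{GHtoric}
\Big(1-\sum_et_e\partial_{t_e}\Big)\log Z(X)=\lim_{K\to\infty}\big[S(\rho_A)-|\partial A|\log N_0\big].
\end{align}
In each sector the eigenvalues of $\rho_A$ are asymptotic to $N_0^{-|\partial A|}e^{-\sum_et_el(R_e)}/Z$. The modular Hamiltonian is therefore the worldsheet area, up to a constant, and the topological vertex counts its degeneracy.

When the toric diagram is a strip, $Z(X)$ is a finite product of factors $\prod_k(1\pm e^{-t_C}q^{-k})^{\pm k}$, one for each connected chain $C$ of spheres \cite{IKP}. It is analytic for $|e^{-t_e}|<1$. All moments of $\ell$ are then finite for $t_e>0$, and \eqref{GHtoric} holds without a cutoff. This class contains the fully backreacted bubbling geometries of Gomis and Okuda \cite{GO}.

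\subsection{Entanglement entropy with branes on the compact edge}\label{sec:bubbling}

Before the transition, a bubbling geometry is described by $N$ branes on the compact edge of the conifold. They sit at $x_i=g_s(Q_i-i+N+\frac12)$, where $Q$ is a diagram with at most $N$ rows. Written as a product, and with our $B$ field, their amplitude \cite{Okuda,GO} is
\begin{align}\label{GOamp}
Z_{\rm res}(t,Q)=M\prod_{i<j}(1-e^{x_j-x_i})\prod_{k\ge1}\Big[(1+e^{-t}q^{-k})^k\prod_{i=1}^N(1-e^{-x_i}q^{\frac12-k})(1+e^{x_i-t}q^{\frac12-k})\Big].
\end{align}
The variable in the MacMahon function of these references is our $q^{-1}$. In \cite{Wong} it was conjectured that $(1-t\partial_t)\log Z_{\rm res}(t,Q)$, at fixed $x_i$, is an entanglement entropy.

Holding $x_i$ fixed means that the discs between the branes and one pole are not replicated. We should therefore regard them as part of the entangling point. Branes at these positions are known to carve the shape $Q$ into a crystal \cite{SV,Okuda,GO}. Accordingly, we give the north pole a frozen leg $Q$ and $(f,u)=(1,N)$. We give the south pole $(f,u)=(-1,0)$, and take the area of the sphere in \eqref{Z} to be $t-g_sN$. From \eqref{twoleg} and \eqref{calD},
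\begin{align}
\cD_+(R)=\frac{s_R(e^{x_1},\dots,e^{x_N},q^{-1/2},q^{-3/2},\dots)}{\prod_{\Box\in Q}(1-q^{-h})},\qquad \cD_-(R)=s_{R^t}(U_0).
\end{align}
The state is $\psi_Q(R)=e^{-tl(R)/2}\sqrt{\cD_+\cD_-}$, and $Z(n)=\sum_Re^{-ntl(R)}\cD_+\cD_-$.

To compare with \eqref{GOamp}, apply the identity $\sum_Rs_R(x)s_{R^t}(y)=\prod_{i,j}(1+x_iy_j)$ to this sum. It produces exactly the $t$ dependent factors of \eqref{GOamp}, at K\"ahler parameter $nt$, divided by $\prod_{\Box\in Q}(1-q^{-h})$. For the other factors, put $m_i=Q_i-i+N$. Then
\begin{align}
\prod_{k\ge1}(1-e^{-x_i}q^{\frac12-k})=\prod_{k>m_i}(1-q^{-k}),\qquad
\prod_{\Box\in Q}(1-q^{-h})=\frac{\prod_i\prod_{k=1}^{m_i}(1-q^{-k})}{\prod_{i<j}(1-q^{m_j-m_i})},
\end{align}
where the second equation is the hook formula \cite[I.1, Example 1]{Mac}. With $\varphi=\prod_k(1-q^{-k})$, we obtain $Z_{\rm res}(nt,Q)=M\varphi^NZ(n)$.

The sum is entire in $e^{-t}$, so \eqref{main} applies without a cutoff:
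\begin{align}
(1-t\partial_t)\log Z_{\rm res}(t,Q)=\lim_{K\to\infty}\big[S(\rho_A)-2\log N_0\big]+\log(M\varphi^N).
\end{align}
The last term is a normalization, independent of $t$ and $Q$. This gives the conjectured statistical interpretation for every $N$ and $Q$. The state anticipated in \cite{Wong} keeps the branes as a line defect, whereas in $\psi_Q$ they have been absorbed into the edge modes. We make no claim about the defect description.

\section{Mutual information at weak coupling}\label{sec:weak}

Consider $m$ disjoint intervals in the conifold state \eqref{HH}, with $f=u=0$. Equation \eqref{Sformula} gives
\begin{align}
S_m=I+2m\braket{\log d_q(R)},\qquad I=-\sum_RP(R)\log P(R),\qquad P(R)=\frac{d_q(R)^2e^{-tl(R)}}Z .
\end{align}
Thus $S_m=mS_1-(m-1)I$, and $I$ is the mutual information of two intervals.

For one interval, $S_1=\log Z+t\braket l$ with $Z=\prod_k(1+e^{-t}q^{-k})^k$. As $g_s\to0$ at fixed $t$, the Euler--Maclaurin formula gives
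\begin{align}\label{EM}
\log Z=-\frac{\Li_3(-e^{-t})}{g_s^2}+O(1),\qquad \braket l=-\frac{\Li_2(-e^{-t})}{g_s^2}+O(1).
\end{align}
The bound \eqref{cardy} then shows that $I=O(1/g_s)$. So the genus zero entropy comes entirely from the crystals.

To find $I$ itself, describe $R$ by fermions on the sites $R_i-i+\frac12$. In appendix \ref{app:sea} we show that, near the site $\xi/g_s$, the state tends to a translation invariant Fermi sea whose filling $\nu(\xi)$ obeys
\begin{align}\label{filling}
\cos\pi\nu(\xi)=e^{t/2}\sinh(\xi/2),\qquad|\xi|\le\xi_0\equiv2\,{\rm arcsinh}\,e^{-t/2}.
\end{align}
The filling is 1 to the left of this range and 0 to the right.

The occupation numbers of such a sea form the discrete sine process. Let $H_{\sin}(\nu)$ be its Shannon entropy per site, and let $H_{\rm bin}(\nu)=-\nu\log\nu-(1-\nu)\log(1-\nu)$. In appendix \ref{app:entropy} we prove that
\begin{align}\label{ct}
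\lim_{g_s\to0}g_sI=\mathcal C(t)\equiv\int_{-\xi_0}^{\xi_0}H_{\sin}(\nu(\xi))\,d\xi,\qquad \tfrac12H_{\rm bin}\le H_{\sin}\le H_{\rm bin}.
\end{align}
In particular $\mathcal C(t)>0$. Combining these results,
\begin{align}\label{expansion}
\boxed{\ S_m=-\frac m{g_s^2}\Big[\Li_3(-e^{-t})+t\Li_2(-e^{-t})\Big]-(m-1)\frac{\mathcal C(t)}{g_s}+o(1/g_s).\ }
\end{align}
The genus expansion of each integer replica contains only even powers of $g_s$. For $m\ge2$ the entropy contains an odd power, of the size usually associated with a disc amplitude.

An analogous term of order $N$ in two dimensional Yang--Mills theory was argued for, and checked numerically, in \cite{DTV}. For the Plancherel and Schur--Weyl measures, the existence of an entropy constant was proved in \cite{Bufetov,Mkrtchyan}. Our argument uses the fact that $P(R)$ comes from measuring a quantum state. Holevo's bound then controls the correlations between blocks of sites.

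\section{Conclusion}

We have shown that the gravitational entropy of the A model on a web of curves is a vacuum-subtracted von Neumann entropy. One local system of edge modes reproduces all replica amplitudes, for local curves, toric threefolds and bubbling geometries. On the conifold these modes account for the whole genus zero entropy, while the mutual information begins at order $1/g_s$.

The result has three limitations. First, positivity requires real $g_s$, where the instanton sum often diverges, and we then have only a statement at each cutoff on the degree. Second, the reservoir is a regulator that we have not derived from the worldsheet. Since the boxes of a crystal are D0 branes, one might hope to identify it with the D0 branes in the rest of a compact geometry. Third, on replica webs that are neither toric nor a single curve, we took the gluing rules as the definition of the closed string amplitude. It would be useful to derive them there from Gromov--Witten theory, and to find a worldsheet computation of $\mathcal C(t)$.

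\appendix

\section{Counting edge states}\label{app:count}

Here we prove \eqref{ratio} and \eqref{bound}. The constants $C$ may depend on $q$, on $(f,u)$ and on a frozen leg.

We first bound the crystal sum. Let $\lambda$ be $\ell$ plus the size of any frozen leg, and let $\pi_0$ be the union of the legs. The legs overlap only inside a cube of side $\lambda$, so $|L_p(\pi_0)|\le C(1+\ell)^3$.

Divide $\mathbb Z^3_{\ge0}$ into $(\lambda+1)^3$ regions according to the values of $\min(x_i,\lambda)$. Each region is a translate of $\mathbb Z_{\ge0}^k$ with $k\le3$, and is either contained in $\pi_0$ or disjoint from it. In a region of the second kind, $\pi$ restricts to a finite crystal. These restrictions determine $\pi$, so
\begin{align}\label{crystalbound}
\sum_\pi q^{-L_p(\pi)}\le q^{-L_p(\pi_0)}M^{(\lambda+1)^3}\le e^{C(1+\ell)^3}.
\end{align}

The reservoir has $\Omega(E)=\binom{E+K-1}{E}$ states at level $E\ge0$, and none for $E<0$. With $\omega_j=\Omega(E_K-j)/\Omega(E_K)$ we have
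\begin{align}
N_p/\Omega(E_K)=\sum_\pi\omega_{2L_p(\pi)} .
\end{align}
The ratio $\Omega(E)/\Omega(E-1)=1+(K-1)/E$ decreases with $E$, and is at least $q^{1/2}$ exactly when $E\le E_K$. Hence $\omega_j\le q^{-j/2}$ for all integers $j$, and $\omega_j\to q^{-j/2}$ for fixed $j$ as $K\to\infty$. Dominated convergence gives $N_p/\Omega(E_K)\to M\cD_p$ and $N_0/\Omega(E_K)\to M$, which is \eqref{ratio}. We also get $1\le N_0/\Omega(E_K)\le M$, so \eqref{crystalbound} gives the upper bound in \eqref{bound}.

For the lower bound, note that $\log\Omega$ is concave, vanishes at zero, and satisfies $\log\Omega(E_K)\le(E_K+K)\log2\le CE_K$. Therefore $\omega_j\ge e^{-Cj}$ for $0\le j\le E_K$, while $\omega_j\ge1$ for $j<0$. If $N_p\ne0$ then $2L_p(\pi_0)\le E_K$. The term $\pi=\pi_0$ alone then gives $N_p/\Omega(E_K)\ge e^{-C(1+\ell)^3}$.

\section{The conifold state as a Fermi sea}\label{app:sea}

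Local sine statistics are well known for measures of this type \cite{BOO,BNNS}. We need convergence of the quantum state, and derive it by a version of the difference operator method of \cite{BO}.

\paragraph{Two identities}
Let $z=q^{1/2}-q^{-1/2}$. Then
\begin{align}\label{updown}
\sum_{R'=R+\Box}q^{c/2}d_q(R')=\frac{d_q(R)}z,\qquad
\sum_{R'=R-\Box}q^{c/2}d_q(R')=z\,d_q(R)\sum_{\Box\in R}q^{c},
\end{align}
where on the left $c$ is the content of the box added or removed. By \eqref{principal}, the first identity is the Pieri rule at $U_0$.

For the second, put $\mu=R^t$ and write $s_\mu=\det s_{(\mu_i-i+j)}$. At $U_0$ we have $s_{(k-1)}=q^{1/2}(1-q^{-k})s_{(k)}$ for every integer $k$, and so
\begin{align}
q^js_{(\mu_i-i+j-1)}=q^{1/2}(q^j-q^{i-\mu_i})\,s_{(\mu_i-i+j)} .
\end{align}
Differentiate the determinant in the direction of this matrix. Using the left side, only the first column contributes, and we get $q\,s_{\mu/\Box}$. Using the right side, we get $q^{1/2}s_\mu\sum_i(q^i-q^{i-\mu_i})=qz\,s_\mu\sum_{\Box\in R}q^c$. Since $s_{\mu/\Box}=\sum_{R'=R-\Box}s_{R'^t}$, the identity follows from \eqref{principal}.

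\paragraph{A parent Hamiltonian}
On the sites $x\in\mathbb Z+\frac12$, define the tridiagonal matrix
\begin{align}
a_{xx}=q^x-1,\qquad a_{x,x+1}=a_{x+1,x}=-e^{-t/2}q^{(x+1/2)/2},
\end{align}
and let $\hat a=\sum a_{xy}:\!c_x^\dagger c_y\!:$. In the neutral sector this is an operator $\hat a_0(t)$ on Young diagrams. Its diagonal entries are $z\sum_{\Box\in R}q^c$, and it adds or removes a box with amplitude $-e^{-t/2}q^{c/2}$. By \eqref{updown}, the state \eqref{HH} is an eigenvector with eigenvalue $E_0=-e^{-t}/z$.

Since $\psi>0$, any finitely supported $F$ obeys
\begin{align}
\braket{F|\hat a_0-E_0|F}=\frac12\sum_{R\ne R'}|(\hat a_0)_{RR'}|\,\psi(R)\psi(R')\Big|\frac{F(R)}{\psi(R)}-\frac{F(R')}{\psi(R')}\Big|^2\ge0 .
\end{align}
In the sector of charge $k$ we have $\hat a=\epsilon_k+q^k\hat a_0(t+g_sk)$, where $\epsilon_k\ge0$ is the diagonal energy of the shifted vacuum. Hence $\hat a\ge E_0$ in every sector.

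The matrix elements of $\hat a$ grow at most exponentially in $l(R)$. The inequality therefore extends to vectors that decay faster than any exponential. The state $\psi$ does so, because $Z$ is entire in $e^{-t}$. The same is true of $c^\dagger(v)\psi$ and $c(v)\psi$, where $c^\dagger(v)=\sum v_xc_x^\dagger$ and $v$ has finite support.

Normalize $\psi$ and set $G_{xy}=\braket{c_y^\dagger c_x}$, so that $0\le G\le1$. Apply $\hat a\ge E_0$ to these two vectors, and use $[\hat a,c^\dagger(v)]=c^\dagger(av)$. This gives
\begin{align}\label{gs}
\braket{v|(1-G)\,a|v}\ge0,\qquad\braket{v|a\,G|v}\le0 .
\end{align}

\paragraph{The local limit}
Shift the origin by an integer $y$, and let $g_s\to0$ with $g_sy\to\xi$. The entries of $a$ converge to those of a bounded, translation invariant operator $a_\xi$ with symbol
\begin{align}
2e^{\xi/2}\big(\sinh(\xi/2)-e^{-t/2}\cos\theta\big).
\end{align}
Take any subsequence along which all fermion correlators converge. The inequalities \eqref{gs} involve finitely many entries, so in the limit $(1-G)a_\xi\ge0$ and $a_\xi G\le0$.

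These operators are then self-adjoint, so $G$ commutes with $a_\xi$. Since $0\le G\le1$, it follows that $G=0$ where $a_\xi>0$ and $G=1$ where $a_\xi<0$. The operator $a_\xi$ has no kernel. Thus $G$ is the projector onto $|\theta|<\pi\nu(\xi)$, with $\nu$ as in \eqref{filling}:
\begin{align}\label{sine}
G_{xy}=\frac{\sin\pi\nu(x-y)}{\pi(x-y)} .
\end{align}
A state with this two point function is annihilated by $c(v)$ for $v$ in the kernel of $G$, and by $c^\dagger(v)$ for $v$ in its range. This fixes all of its correlators to be those of the Fermi sea. Every convergent subsequence has this limit, so the state itself converges.

\section{The Shannon entropy of the Fermi sea}\label{app:entropy}

We now prove \eqref{ct}. The quantity $I$ is the joint Shannon entropy of all the occupation numbers.

\paragraph{Distant sites}
Let $p_x$ be the probability of a particle at $x>0$, or of a hole at $x<0$. Then $\sum_x|x|p_x=\braket l$. For any $\beta$ we have $H_{\rm bin}(p)\le\beta p+e^{-\beta}$. Choosing $\beta=g_s|x|/\sqrt W$ and using \eqref{EM},
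\begin{align}\label{tail}
\limsup_{g_s\to0}\ g_s\!\!\sum_{|x|>W/g_s}\!\!H_{\rm bin}(p_x)\le\frac{|\Li_2(-e^{-t})|}{\sqrt W}+2\sqrt We^{-\sqrt W}.
\end{align}
By subadditivity, this sum bounds the difference between $I$ and the entropy $I_W$ of the window $|x|\le W/g_s$. The right side tends to zero as $W\to\infty$.

\paragraph{Blocks}
Tile the window by blocks $B$ of $L$ consecutive sites, enlarging it by fewer than $L$ sites if necessary. Let $H_B$ be the Shannon entropy of the occupations in $B$, and let $S_B$ be the von Neumann entropy of the reduced fermion state on $B$.

Occupation numbers outside $B$ commute with all operators in $B$. Measuring the blocks to the left of $B$ therefore prepares an ensemble on $B$ whose average is its reduced state. By Holevo's bound \cite{Holevo}, the outcome shares at most $S_B$ of information with the occupations in $B$. The chain rule then gives
\begin{align}\label{sandwich}
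\sum_B(H_B-S_B)\le I_W\le\sum_BH_B .
\end{align}
Let $H_L(\nu)$ and $S_L(\nu)$ be the corresponding entropies of $L$ sites in the sea \eqref{sine}. By appendix \ref{app:sea} and bounded convergence, as $g_s\to0$,
\begin{align}
g_s\sum_BH_B\to\int_{-W}^W\frac{H_L(\nu(\xi))}L\,d\xi,\qquad g_s\sum_BS_B\to\int_{-W}^W\frac{S_L(\nu(\xi))}L\,d\xi .
\end{align}

Now let $L\to\infty$. By definition $H_L/L\to H_{\sin}$. If $G_L$ is the restriction of \eqref{sine} to a block, then $S_L=\tr H_{\rm bin}(G_L)$. Using $H_{\rm bin}(p)\le2\sqrt{p(1-p)}$ and the Cauchy--Schwarz inequality,
\begin{align}
S_L\le2\sqrt{L\tr G_L(1-G_L)},\qquad \tr G_L(1-G_L)=\sum_{x\in B,\,y\notin B}|G_{xy}|^2=O(\log L),
\end{align}
uniformly in $\nu$. So $S_L/L\to0$, and the two bounds in \eqref{sandwich} have the same limit. Sending $W\to\infty$ and using \eqref{tail} gives the limit in \eqref{ct}.

\paragraph{Bounds on the entropy per site}
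The upper bound in \eqref{ct} is subadditivity. For the lower bound, the probability of an occupation pattern is $|\det(G_L-\Pi)|$, where $\Pi$ projects onto the empty sites. Since $G$ is a projector, a row of $G_L-\Pi$ has squared norm at most $\nu$ at an occupied site, and at most $1-\nu$ at an empty one. By Hadamard's inequality, a pattern with $k$ particles has probability at most $\nu^{k/2}(1-\nu)^{(L-k)/2}$. Taking the logarithm and averaging gives $H_L\ge\frac L2H_{\rm bin}(\nu)$.

\end{document}
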